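\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cl}{\mathfrak c}
\newcommand{\D}{\slashed D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
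\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{Calabi--Yau monopoles of every mass on toric smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We follow the monopoles of the Donaldson--Segal program from mass zero to infinite mass on infinitely many asymptotically conical Calabi--Yau $3$-folds. These are affine smoothings of toric cones, and the monopoles are invariant under a $2$-torus.

First, we prove that the moduli space is proper over the mass: nothing bubbles and nothing escapes to infinity. Second, we use holomorphic geometry to show that for small mass the moduli space is a single point.

Finally, we deduce that monopoles exist for every mass, and that their number is odd whenever they are nondegenerate. A continuous path of monopoles joins a Hermitian Yang--Mills connection to a special Lagrangian cycle, which may be singular.
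\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Donaldson and Segal \cite{DS} proposed to count the coassociative cycles of a noncompact $\mathrm G_2$-manifold, or the special Lagrangian cycles of a noncompact Calabi--Yau $3$-fold, by counting monopoles. A monopole has a mass $m>0$, and the proposal has two halves. As $m\to\infty$, monopoles should concentrate along calibrated cycles. Their count should also be independent of $m$, so that it can be computed at some other mass.

On asymptotically conical (AC) manifolds, Fadel, Nagy and Oliveira \cite{FNO} described the behavior of a monopole at infinity and set up a Fredholm theory. Li \cite{Li1,Li2} and Fadel--Oliveira \cite{FO} then showed that monopoles of large mass do concentrate along calibrated cycles. These results take the existence of monopoles as a hypothesis. To our knowledge, the irreducible examples in the literature on AC manifolds all have cohomogeneity one and come from ordinary differential equations \cite{Ol1,Ol2,St}.

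This article establishes the second half of the proposal, for torus invariant monopoles and modulo $2$, on an infinite family of Calabi--Yau $3$-folds. We compute the count at small mass, where the problem becomes algebraic, and transport it to all masses.

\subsection{Summary}

Let $(X,\omega,\Omega)$ be a Calabi--Yau $3$-fold. A connection $A$ on an $\mathrm{SO}(3)$-bundle and a section $\Phi$ of the adjoint bundle $\g$ form a \emph{monopole} if
\begin{equation}\label{eq:mono}
*(F_A\wedge\Re\Omega)=\nabla\Phi,\qquad F_A\wedge\omega^2=0 .
\end{equation}
This is the $\mathrm G_2$-monopole equation for the pullback of $(A,\Phi)$ to $S^1\times X$. The \emph{mass} is the limit of $|\Phi|$ at infinity. When $\Phi=0$, \eqref{eq:mono} says that $A$ is Hermitian Yang--Mills (HYM).

Choose $N\geqslant2$ primitive, pairwise linearly independent vectors
\[
v_1=(1,0),\quad v_2=(0,1),\quad v_3,\dots,v_N\in\Z^2,
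\]
such that the set $\{\pm v_l\}$ is preserved by the reflection $(p,q)\mapsto(p,-q)$. Choose distinct $z_1,\dots,z_N\in\C$ with $\tau:=z_2-z_1>0$. Let $\T=\mathrm U(1)^N$ act on
\[
Y=\{(x,y,z)\in\C^N\times\C^N\times\C:\ x_ly_l=z-z_l\text{ for all }l\}
\]
with weight $e_l$ on $x_l$ and $-e_l$ on $y_l$. Let $H$ be the kernel of the homomorphism $\T\to T^2$ that sends the $l$-th circle to $v_l$. Our manifolds are
\[
X=Y/H_\C .
\]
Each is an affine AC Calabi--Yau $3$-fold with exact K\"ahler form and an action of $T^2$. The link has $b_2=2N-3$, so infinitely many topological types occur. For $N=2$ we get the Stenzel metric on $T^*S^3$.

Let $Q\subseteq X$ be the union of the $T^2$-orbits on which the moment map vanishes and $z\in[z_1,z_2]$. It is a special Lagrangian cycle. If no other $z_l$ lies on the segment, $Q$ is a $3$-sphere. Otherwise it is a singular chain of lens spaces meeting along circles.

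In Section \ref{sec:pre} we define an abelian connection at infinity whose monopole class corresponds to $[Q]$. We write $\cM$ for the moduli space of $T^2$-invariant monopoles of positive mass asymptotic to it (Definition \ref{def:M}), and $\cM_m$ for the subset of mass $m$. All these monopoles are irreducible and have finite intermediate energy $\int|\nabla\Phi|^2$.

\subsection*{Notational warnings}
\begin{enumerate}
\item Sections, connections and gauge transformations are invariant under the torus, unless a weight is specified.
\item We write $a\lesssim b$ for $a\leqslant Cb$. Constants may depend on $X$ and on an upper bound $M$ for the mass, but never on a lower bound.
\item For smooth objects, $O(r^\gamma)$ includes the corresponding bounds on derivatives.
\end{enumerate}

\subsection*{Main results}

The first result is a compactness theorem in which no ideal boundary is needed.

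\begin{Mtheorem}[Compactness]\label{MT1}
Every monopole in $\cM$ of mass at most $M$ satisfies $|F_A|\leqslant C(M)r^{-2}$ on all of $X$. The mass is a proper map $\cM\to(0,\infty)$.
\end{Mtheorem}

The second result determines the moduli space at small mass. Nondegeneracy is defined in Section \ref{sec:local}.

\begin{Mtheorem}[Small mass]\label{MT2}
There is $m_0>0$ such that, for $0<m<m_0$, the space $\cM_m$ consists of one nondegenerate monopole. As $m\to0$, it converges smoothly on compact sets to an irreducible HYM connection.
\end{Mtheorem}

Together they give the principal result of the article.

\begin{Mtheorem}[Monopoles of every mass]\label{MT3}\leavevmode
\begin{enumerate}
\item[(a)] The space $\cM_m$ is nonempty for every $m>0$. If all its points are nondegenerate, their number is odd.
\item[(b)] There is a continuous path in $\cM$ along which the mass tends to $0$ at one end and to $\infty$ at the other.
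\item[(c)] The cycle $Q$ is the only compact $T^2$-invariant special Lagrangian cycle in its homology class. For every sequence in $\cM$ with $m\to\infty$,
\[
m^{-1}|\nabla\Phi|^2\,\vol\ \rightharpoonup\ 4\pi\,\mathcal H^3|_Q .
\]
\end{enumerate}
\end{Mtheorem}

Thus the invariant monopoles and the invariant special Lagrangian cycles have the same count modulo $2$. By pullback, the nonparabolic $\mathrm G_2$-manifolds $S^1\times X$ carry irreducible $\mathrm G_2$-monopoles of every mass. As $m\to\infty$, these concentrate along the coassociative cycle $S^1\times Q$.

\begin{remark}
This falls short of the full Donaldson--Segal proposal. We say nothing about monopoles that are not $T^2$-invariant, we do not orient the moduli space, and the $\mathrm G_2$-manifolds above have reducible holonomy. The reflection symmetry of the $v_l$ enters only through Lemma \ref{lem:model}, which fixes the decay rate used in the small mass analysis. No symmetry is required of the $z_l$.
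\end{remark}

\subsection*{Comparison with previous work}

For $N=2$, Oliveira \cite{Ol2} found an $\mathrm{SU}(2)^2$-invariant monopole of each mass, and a HYM connection at mass zero; see also Stein \cite{St}. Our equations reduce only to four dimensions, and the metric is not explicit. We know of no earlier family of monopoles on an AC manifold that concentrates along a singular cycle.

The estimates of \cite{FNO} concern one monopole at a time. We need estimates that are uniform on the moduli space and survive as $m\to0$, when the exponential decay found there disappears. The splitting of the norms into parts parallel and transverse to the Higgs field comes from \cite{FNO}. The energy growth bound is due to Li \cite{Li1}, and part (c) of Main Theorem \ref{MT3} relies on \cite{Li1,FO}.

The manifolds are Altmann's smoothings \cite{Al}, and $Q$ lies in a fiber of Gross's special Lagrangian fibration \cite{Gr}. The mechanism that excludes bubbling is the familiar absence of monopole bubbling at a minuscule Dirac singularity; see \cite{KW}. The continuation argument is that of analytic global bifurcation theory \cite{Da,BT}.

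\subsection*{Organization}

Section \ref{sec:pre} sets up the geometry and the function spaces. Sections \ref{sec:cone} and \ref{sec:end} prove estimates on the end that are uniform in the mass. Section \ref{sec:zero} classifies the solutions of mass zero, on $X$ and on its cone. Section \ref{sec:compact} proves Main Theorem \ref{MT1}, and Section \ref{sec:moduli} proves the other two.

\section{Preliminaries}\label{sec:pre}

\subsection{Toric smoothings}

The Kempf--Ness description of the quotient is $X=P/H$, where
\[
P=\{(x,y,z)\in Y:\ |x_l|^2-|y_l|^2=\langle\mu,v_l\rangle\text{ for some }\mu\in\R^2\text{ and all }l\}.
\]
The functions $(\mu,z)$ identify $P/\T$ with $\R^2\times\C$. The action of $\T$ is free except over the lines
\[
\ell_l=\{\langle\mu,v_l\rangle=0,\ z=z_l\},
\]
where $x_l=y_l=0$ and the stabilizer is the $l$-th circle. Since $v_l$ is primitive, $H$ acts freely. We call the complex curves in $X$ lying over the $\ell_l$ the \emph{fixed curves}. The holomorphic volume form is
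\[
\Omega=-dz\wedge d\log f_1\wedge d\log f_2 ,
\]
where $f_1,f_2$ are $H$-invariant monomials of weights $(1,0)$ and $(0,1)$.

Setting all $z_l=0$ and deleting the origin gives $P_0$, $Y_0=H_\C P_0$ and $C=P_0/H$. The manifold $C$ is the punctured toric cone over the polygon $\sum_l[0,v_l]$. Its $2N$ toric divisors lie in $\{z=0\}$ and correspond to the sectors that the lines $\ell_l$ cut out of the $\mu$-plane. Its link $\Sigma$ is simply connected.

By \cite{FOW}, $C$ has a toric Ricci-flat K\"ahler cone metric. The Reeb field is the unique minimizer of the volume \cite{MSY}, so it is preserved by the automorphism $x_l\leftrightarrow y_l$. Since $\Omega$ has degree $3$, it follows that $z$ has degree $3$ and that $x_l,y_l$ have degree $3/2$ under dilations. The parameters $z_l$ also have degree $3$. Trivializing the family $P$ near the link and rescaling therefore gives a $\T$-equivariant identification of the ends of $P$ and $P_0$, under which $\Omega-\Omega_C=O(r^{-3})$.

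By \cite[Theorem 2.4]{CH}, there is an exact Ricci-flat K\"ahler form on $X$ with $\omega-\omega_C=O(r^{-3})$. It is $T^2$-invariant by the uniqueness theorem of \cite{CH}. We extend $r$ to a function $r\geqslant1$ on $X$, and fix an invariant primitive $\lambda$ of $\omega$ with $|\lambda|=\frac r2(1+O(r^{-3}))$. The moment map used to define $Q$ is $V\mapsto\lambda(V)$, for $V\in\operatorname{Lie}T^2$. Together with $z$, it also identifies $X/T^2$ with $\R^2\times\C$, and it sends the fixed curves to the same lines $\ell_l$.

\subsection{The model at infinity}

Let $\tilde\T$ be the double cover of $\T$ on which $\frac12(e_1+e_2)$ is a character. A \emph{bundle} will mean an $\mathrm{SU}(2)$ vector bundle $E\to P$ with an action of $\tilde\T$, in which the kernel of $\tilde\T\to\T$ acts by $\pm1$. Its adjoint bundle $\g$ descends to $X$. A \emph{connection} is a $T^2$-invariant connection on this $\mathrm{SO}(3)$-bundle. We normalize $\g$ so that the bracket is the cross product.

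A connection pulls back to $Y$ and lifts to $E$. If it is integrable, $E$ becomes a $\tilde\T_\C$-equivariant holomorphic bundle over $Y$. Sections of $E$ of a fixed weight are sections of a twist of $E$ over $X$, and we measure their size on $P$. For $V\in\operatorname{Lie}T^2$, invariance gives a section $\xi_V$ of $\g$ with
\begin{equation}\label{eq:xi}
\iota_VF_A=-\nabla\xi_V .
\end{equation}
The same conventions apply on the cone.

On $Y_0$ the following matrix has rank one, so it factors:
\begin{equation}\label{eq:factor}
\begin{pmatrix}x_1&x_2\\ y_2&y_1\end{pmatrix}
=\begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}\begin{pmatrix}\beta_1&\beta_2\end{pmatrix}.
\end{equation}
Here $\alpha_1,\alpha_2$ are sections of an equivariant line bundle $L$, with weights $\pm\frac12(e_1+e_2)$. The $\beta_1,\beta_2$ are sections of $L^{-1}$, with weights $\pm\frac12(e_1-e_2)$. The invariant section $\alpha_1\alpha_2$ of $L^2$ vanishes simply on the divisors in the two quadrants where $\mu_1\mu_2>0$. The section $\beta_1\beta_2$ vanishes simply on the other divisors. Their product is $z$.

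\begin{lemma}\label{lem:model}
The bundle $L$ has an invariant HYM metric for which the $|\alpha_i|$ and $|\beta_j|$ are homogeneous of degree $3/4$.
\end{lemma}

\begin{proof}
Begin with the metric for which $|\alpha|=|\beta|$. Its curvature is pulled back from the K\"ahler orbifold $C/\C^*$, where $\C^*$ is generated by the Reeb field. The reflection of $\Z^2$ induces an automorphism of $C$ that exchanges $x_2$ with $y_2$ and permutes the coordinates with $l\geqslant3$. It preserves the K\"ahler class of $C/\C^*$. It also exchanges $\alpha$ with $\beta$, so it reverses the curvature. Hence the degree is zero, and a conformal factor pulled back from $C/\C^*$ makes the metric HYM.
\end{proof}

Let $A_\infty$ be the resulting connection on $L\oplus L^{-1}$, let $\sigma$ be a parallel unit section of $\g$, and put $F_\infty=\langle\sigma,F_{A_\infty}\rangle$. We split $\g=\R\sigma\oplus\g^\perp$, and regard $\g^\perp\cong L^{\pm2}$ as a complex line bundle with $i=\ad\sigma$.

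Suppose that a bundle $E$ is isomorphic to $L\oplus L^{-1}$ on the end. Since each $\ell_l$ is connected and unbounded,
\begin{equation}\label{eq:weights}
\text{over $\ell_l$, the $l$-th circle acts on $E$ with weights }
\begin{cases}\pm\frac12&l=1,2,\\ 0&l\geqslant3.\end{cases}
\end{equation}

On the end of $X$, the class $c_1(L^2)$ is dual to the zero set of $\alpha_1\alpha_2$ in $\Sigma$. This set consists of the $T^2$-orbits over two arcs, both running from $\ell_1$ to $\ell_2$ or both running the other way. So for every polynomial $h$,
\begin{equation}\label{eq:period}
\int_\Sigma c_1(L^2)\cup[h'(z)\Omega]=\pm8\pi^2\big(h(z_2)-h(z_1)\big).
\end{equation}
In particular the period of $F_\infty\wedge\Omega$ is real and nonzero. We choose the sign of $\sigma$ so that
\[
\kappa:=-\int_\Sigma F_\infty\wedge\Omega>0 .
\]
On the cone itself this period vanishes, since $F_\infty\wedge\Omega_C=0$.

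\subsection{The linearized equation and function spaces}

It is useful to let the phase of $\Omega$ vary. Let $s$ be the coordinate on $S^1$, and on $S^1\times X$ put
\[
\psi_\theta=\tfrac12\omega^2+ds\wedge\Re(e^{i\theta}\Omega),\qquad
S_\theta(A,\Phi)=*(F_A\wedge\psi_\theta)-\nabla\Phi .
\]
We consider fields independent of $s$, and allow $A$ to have a component $\Phi'ds$. When $\Phi'=0$ and $\theta=0$, the equation $S_\theta=0$ is \eqref{eq:mono}.

Variations of $b=(A,\Phi)$ are sections of $(T^*X\oplus\R ds\oplus\R)\otimes\g$. We call the last two components \emph{scalar}. Write $d_b\xi=(\nabla\xi,[\Phi,\xi])$. As in \cite[Section 9]{FNO}, the linearization of $S_0$, together with the gauge condition $d_b^*$, is
\[
\cL_b=\D_A+\ad\Phi,\qquad
\D_A(a,f)=\big(*(d_Aa\wedge\psi_0)-\nabla f,\,-d_A^*a\big).
\]
The operator $\D_A$ is a formally self-adjoint Dirac operator, and we denote its Clifford multiplication by $\cl$. If $\Phi'=0$, then $I=\cl(ds)$ anticommutes with $\D_A$, so
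\begin{equation}\label{eq:I}
I\cL_b=-\cL_b^*I .
\end{equation}
On $T^*X$ the map $I$ is $\pm J$, and it exchanges the two scalar components.

Solutions of $S_\theta=0$ satisfy the Yang--Mills--Higgs equations
\begin{equation}\label{eq:YMH}
\nabla^*\nabla\Phi=0,\qquad d_A^*F_A=[\nabla\Phi,\Phi];
\end{equation}
see \cite[Section 2]{FNO}. For a monopole this gives $|\Phi|\leqslant m$ and $\cL_b(\nabla\Phi)=0$.

Divide $X$ into a compact piece $X_0$ and the annuli $X_j=\{2^j\leqslant r\leqslant2^{j+1}\}$, for $j$ large. Define
\begin{gather*}
|u|_\gamma^2=\sum_j2^{-2\gamma j}\Big(\frac1{\vol X_j}\int_{X_j}|u|^8\Big)^{1/4},\\
\|u\|_{\gamma,m}=|u|_\gamma+|\nabla u|_{\gamma-1}+m|u^\perp|_{\gamma-1}.
\end{gather*}
Here $u^\perp$ is the $\g^\perp$-component on the end, and $u^\perp=u$ on $X_0$. Since $8>6$, we have $|u|\lesssim\|u\|_{\gamma,m}r^\gamma$. Let $\cX_m$ be the space with norm $\|\cdot\|_{-11/4,m}$, and $\cY$ the space with norm $|\cdot|_{-15/4}$. The bracket maps $\cX_m\times\cX_m$ to $\cY$ with a bound independent of $m$.

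We will often use the standard local estimate for an operator that is elliptic with a parameter. On an annulus rescaled to unit size, for $\cL=\D+m\ad\sigma$ or a small perturbation of it,
\begin{equation}\label{eq:local}
\|u\|_{W^{1,8}}+m\|u^\perp\|_{L^8}\lesssim\|\cL u\|_{L^8}+\|u\|_{L^2},
\end{equation}
where the right side is taken on a slightly larger annulus. The constant is independent of $m\geqslant0$, because the symbol of $\D$ is Hermitian and $m\ad\sigma$ is skew.

\begin{definition}\label{def:M}
The space $\cM$ consists of the isomorphism classes of smooth invariant monopoles, on any bundle, with the following property. For some $m>0$ and some equivariant identification of the bundle with $L\oplus L^{-1}$ on the end,
\[
\|(A-A_\infty,\Phi-m\sigma)\|_{-11/4,m}<\infty .
\]
A sequence converges if the masses converge and the fields converge smoothly on compact sets, up to isomorphism.
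\end{definition}

\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
Let $(A,\Phi)$ solve $S_\theta=0$, with $|\theta|<\pi$ and with asymptotics as in Definition \ref{def:M}. Then $\Phi'=0$, $\theta=0$ and
\begin{equation}\label{eq:energy}
\int_X|\nabla\Phi|^2=\kappa m .
\end{equation}
If $m\leqslant M$, then for all $R\geqslant1$, and for all $\rho$ smaller than a fixed multiple of $r(x)$,
\begin{equation}\label{eq:growth}
\int_{r\leqslant R}|F_A|^2\lesssim R^2,\qquad\int_{B_\rho(x)}|F_A|^2\lesssim\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
The $ds$-component of \eqref{eq:YMH} shows that $|\Phi'|^2$ is subharmonic. It decays, so $\Phi'=0$. For $2$-forms we have $*(F\wedge\Im\Omega)=\pm J*(F\wedge\Re\Omega)$. Hence
\[
-d\langle\Phi,F_A\rangle\wedge e^{i\theta}\Omega=|\nabla\Phi|^2\vol .
\]
On the end, $\langle\Phi,F_A\rangle\wedge\Omega$ equals $mF_\infty\wedge\Omega$, up to an exact form and terms that decay faster than $r^{-5}$. Stokes' theorem gives $\int|\nabla\Phi|^2=m\kappa e^{i\theta}$. This proves $\theta=0$ and \eqref{eq:energy}.

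For \eqref{eq:growth} we argue as in \cite[Section 2]{Li1}. Put $e(R)=\int_{r\leqslant R}|F_A|^2$. Since
\[
(|F_A|^2-|\nabla\Phi|^2)\vol=-\langle F_A\wedge F_A\rangle\wedge d\lambda,
\]
Stokes' theorem gives $e(R)-\kappa m\leqslant\frac R2(1+CR^{-3})e'(R)$ for large $R$. Thus $e^{-C'R^{-3}}R^{-2}(e(R)-\kappa m)_+$ is nondecreasing. Its limit is $\frac12\int_\Sigma|F_\infty|^2$, which proves the first bound. The second follows from Price's monotonicity formula for \eqref{eq:YMH} and from $|\nabla\Phi|^2\leqslant2|F_A|^2$.
\end{proof}

A monopole in $\cM$ is irreducible. Indeed, if it were reducible, $\Phi$ would be a bounded harmonic function times a parallel section. Then $\Phi$ would be parallel, contradicting \eqref{eq:energy}. In the same way, its only automorphisms are $\pm1$.

\section{Linear analysis on the cone}\label{sec:cone}

In this section we invert the model operator $\cL_m^\infty=\D_{A_\infty}+m\ad\sigma$, uniformly in $m\geqslant0$. It has the form
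\[
\cL_m^\infty=\cl(dr)\Big(\partial_r+\frac{5/2+B}r+m\chi\Big),\qquad\chi=-\cl(dr)\ad\sigma .
\]
Here $B$ is a self-adjoint operator on $\Sigma$ that anticommutes with $\cl(dr)$, and hence with $\chi$. On the $\g^\perp$-component, $\chi$ is a self-adjoint involution. An eigenvalue $\Lambda$ of $B$ corresponds to a solution of $\D u=0$ of degree $-\frac52-\Lambda$. Let $\cK$ be the space of solutions of degree $-\frac52$. We identify it with $\ker B$, and write $\cK_\pm$ for the $\pm1$ eigenspaces of $\chi$ on it.

\subsection{The spectrum}

\begin{lemma}\label{lem:spectrum}
On invariant sections, $B$ has no eigenvalue with $0<|\Lambda|<\frac32$. The space $\cK$ consists of $\g^\perp$-valued $1$-forms with no radial component. It splits by type as $\cK^{0,1}\oplus\cK^{1,0}$. Each summand has complex dimension at most one, and $\chi$ exchanges them.
\end{lemma}

\begin{proof}
Let $u$ be a solution of degree in $(-4,-1)$. Its $\R\sigma$-component satisfies $\nabla^*\nabla u=0$, by Ricci-flatness. So do its scalar components, because $A_\infty$ is HYM. A homogeneous solution of $\nabla^*\nabla u=0$ has degree outside $(-4,0)$, so all these components vanish.

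Thus $u$ is a $\g^\perp$-valued $1$-form. By \eqref{eq:I}, its parts of type $(0,1)$ and $(1,0)$ are solutions separately. Conjugating the second, we are reduced to a form $\vartheta\in\Omega^{0,1}(L^{\pm2})$ with $\db\vartheta=0=\db^*\vartheta$. It has some weight $d\in(-3,0)$ under dilations, and we may assume that it has a weight $k$ under the Reeb flow.

Let $Z=r\partial_r+iJr\partial_r$. Cartan's formula gives $(d-k)\vartheta=\db\,\iota_Z\vartheta$. If $d\neq k$, then $\vartheta$ has a homogeneous primitive of degree $d$. This primitive is harmonic, hence zero. Suppose that $d=k$ and $\vartheta=\db f$. We may take $f$ invariant and of Reeb weight $k$. Then $Zf=\iota_Z\vartheta$ is an invariant holomorphic section of $L^{\pm2}$ of negative degree, so it vanishes. Again $f$ is homogeneous and harmonic, hence zero.

So the forms $\vartheta$ inject into the invariant part of $H^1(C,L^{\pm2})$. This group is graded by the invariant meromorphic monomial sections, which for $L^2$ are the $z^j\alpha_1\alpha_2$. The graded piece of a monomial is the reduced $H^0$ of the part of the boundary of the polygon spanned by its polar divisors \cite[Theorem 9.1.3]{CLS}. That part is empty for $j\geqslant0$, is two disjoint arcs for $j=-1$, and is the whole boundary for $j\leqslant-2$. Hence the group is one-dimensional, of weight $\frac32-3=-\frac32$. The same holds for $L^{-2}$. A $1$-form of this weight has degree $-\frac52$, as claimed.

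Finally, $\cl(dr)$ preserves $\cK$, so elements of $\cK$ have no radial component. The involution $\chi$ anticommutes with $I$, so it exchanges the types.
\end{proof}

We write $w=w''+w'\in\cK^{0,1}\oplus\cK^{1,0}$. If $\Omega$ is replaced by $e^{i\theta}\Omega$, then $\cK$ is unchanged, and $\chi$ becomes an involution $\chi_\theta$ with $\chi_\theta w''=e^{i\theta}\chi w''$. From the formula for $\D$ we also get, for a $\g^\perp$-valued $1$-form $W$,
\begin{equation}\label{eq:chi}
\langle\chi_\theta W,W\rangle\,\vol=dr\wedge\langle\sigma,[W\wedge W]\rangle\wedge\Re(e^{i\theta}\Omega_C).
\end{equation}
The solutions of $\cL^\infty_mu=0$ coming from $\cK$ are $e^{\mp mr}w$, with $w\in\cK_\pm$. So for $m>0$ only $\cK_+$ gives decaying solutions.

\subsection{An estimate uniform in the mass}

\begin{lemma}\label{lem:estimate}
Let $m\geqslant0$, and let $u$ be a section on $C$ that vanishes for $r\leqslant1$ and has $\|u\|_{-2,m}<\infty$. Then
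\begin{equation}\label{eq:weak}
\|u\|_{-2,m}\lesssim|\cL_m^\infty u|_{-3}.
\end{equation}
If $\gamma\in\{-\frac{11}4,-3\}$ and $|\cL_m^\infty u|_{\gamma-1}<\infty$, there is $w\in\cK$ such that, on $r\geqslant1$,
\begin{equation}\label{eq:strong}
|w|+\|u-e^{-mr}w\|_{\gamma,m}\lesssim|\cL_m^\infty u|_{\gamma-1}.
\end{equation}
For $m>0$, $w$ is the element of $\cK_+$ for which the $\cK_+$-component of $u-e^{-mr}w$ vanishes at $r=2/m$. The constants do not depend on $m$.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, it suffices to prove the corresponding $L^2$ bounds. Put $t=\log r$, $\nu=me^t$ and $u=r^\gamma U$, where $\gamma=-\frac52-\delta$ and $\delta\in\{-\frac12,\frac14,\frac12\}$. We must bound $U$ and $\nu U^\perp$ in $L^2(dt)$ by
\[
f=\dot U+(B+\nu\chi-\delta)U .
\]
Decompose into eigenspaces of $B^2$, which are preserved by $\chi$. On the $\R\sigma$-component, put $\nu=0$.

Each mode is a solution of an ordinary differential equation. Its homogeneous solutions behave like $e^{\pm mr}$ if $\nu\neq0$, and like $r^{-5/2\pm\Lambda}$ if $\nu=0$. Hence every mode of $U$ is square integrable, except possibly the mode $\ker B$ when $m=0$ and $\delta>0$. Integration by parts, using $\dot\nu=\nu$, gives
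\begin{equation}\label{eq:identity}
\int|f|^2=\int|\dot U|^2+|(B+\nu\chi-\delta)U|^2-\nu\langle\chi U,U\rangle .
\end{equation}

Suppose that $|\Lambda|\geqslant\frac32$. The eigenvalues of $B+\nu\chi$ are $\pm\varrho$, where $\varrho^2=\Lambda^2+\nu^2$. We have $(\varrho-\frac12)^2\geqslant\frac49\varrho^2$ and $\nu\leqslant\frac13\varrho^2$. So the last two terms of \eqref{eq:identity} add up to at least $\frac19\varrho^2|U|^2$.

It remains to treat $\ker B$. For $\delta=-\frac12$, the last two terms equal $(\nu^2+\frac14)|U|^2$ on both $\cK_+$ and $\cK_-$. This proves \eqref{eq:weak}.

Let $\delta>0$. If $m=0$, subtract the homogeneous solution that makes $U$ square integrable; then \eqref{eq:identity} applies. If $m>0$, then on $\cK_-$ the last two terms equal $((\nu+\delta)^2+\nu)|U|^2$. On $\cK_+$, after subtracting $e^{-mr}w$, we have $U(t_0)=0$, where $\nu(t_0)=2$. For $t\leqslant t_0$, solving the equation gives
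\[
|U(t)|\leqslant e^2\int_t^{t_0}e^{-\delta(t'-t)}|f(t')|\,dt',
\]
and Young's inequality applies. For $t\geqslant t_0$, pairing the equation with $\nu U$ gives
\[
\int\nu\langle f,U\rangle=\int(\nu^2-\delta\nu-\tfrac12\nu)|U|^2\geqslant\tfrac12\int\nu^2|U|^2 .
\]
These bounds hold on the whole line. If $m\geqslant2$ then $w=0$. Otherwise, restricting them to $\frac12\leqslant r\leqslant1$, where $u=0$, bounds $|w|$.
\end{proof}

\section{Uniform asymptotics along the end}\label{sec:end}

Here we show that a solution which is roughly abelian beyond some radius satisfies sharp bounds there. To include mass zero, we write $\Phi=m\phi$. A \emph{pair of mass $m$} is $(A,\phi)$, where $\phi$ is harmonic and one of the following holds:
\begin{itemize}
\item $m>0$ and $(A,m\phi)\in\cM$;
\item $m=0$, $A$ is HYM, $A-A_\infty=O(r^{-5/2})$ and $\phi-\sigma=O(r^{-3/2})$.
\end{itemize}
In both cases $\Psi=\nabla\phi$ satisfies $(\D_A+m\ad\phi)\Psi=0$.

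\begin{definition}
Fix a small $\epsilon>0$. A pair is \emph{$R$-abelian} if the following hold on $r\geqslant R$.
\begin{enumerate}
\item $|\phi|\geqslant1-\epsilon$ and $r|\nabla\phi|\leqslant\epsilon$.
\item The eigenline bundles of $\phi$ are equivariantly isomorphic to those of $\sigma$.
\item The curvature $F'$ of the line bundle $\phi^\perp\subseteq\g$ is such that $r^2|F'-F_\infty|$ has $L^8$ mean at most $\epsilon$ on each dyadic annulus.
\end{enumerate}
\end{definition}

By \eqref{eq:local} applied to $\Psi$, every pair is $R$-abelian for some $R$.

\begin{proposition}\label{prop:end}
There are $\epsilon$ and $R_0$ with the following property. Let $(A,\phi)$ be an $R$-abelian pair of mass at most $M$, with $R\geqslant R_0$. Rescale lengths so that $R=1$, and let $m$ denote the rescaled mass. Then on $r\geqslant8$ there is a gauge in which
\[
\phi=|\phi|\sigma,\qquad A=A_\infty+a\sigma+W,\qquad W\in\Omega^1(\g^\perp),
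\]
with $|\phi|-1=O(r^{-2})$ in $C^1$ and
\begin{equation}\label{eq:end}
\big\|(a,m(|\phi|-1))\big\|_{-3,0}+\|W-e^{-mr}w\|_{-3,m}+|w|\leqslant C(M).
\end{equation}
Here $w\in\cK$. If $m>0$, then $w\in\cK_+$.
\end{proposition}

\begin{proof}
\emph{Step 1: a first gauge.} Identify the bundles so that $\phi=|\phi|\sigma$. Then $|W|\lesssim\epsilon/r$. The form $F'-F_\infty$ is exact. Take primitives on overlapping annuli, and patch them using $b_1(\Sigma)=0$. This gives an invariant primitive $a$ with $|a|\lesssim\epsilon/r$, and with the corresponding $L^8$ bound on $\nabla a$. After an abelian gauge transformation, $A=A_\infty+a\sigma+W$.

\emph{Step 2: weak decay of $W$.} The operator $\D_A+m\ad\phi$ differs from $\cL_m^\infty$ by terms of relative size $O(\epsilon+R_0^{-3})$. Apply \eqref{eq:weak} to $\Psi$ times a cutoff function, and absorb these terms. We get $\|\Psi\|_{-2,m}\lesssim1$ on $r\geqslant2$. Since
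\begin{equation}\label{eq:WPsi}
W=|\phi|^{-1}[\sigma,\Psi],\qquad d|\phi|=\langle\sigma,\Psi\rangle,
\end{equation}
it follows that $|W|_{-2}+\sup r^2|W|\lesssim1$.

\emph{Step 3: the abelian part.} Put $f=m(|\phi|-1)$. By \eqref{eq:energy} and Hardy's inequality, $\int f^2r^{-2}\lesssim1$; rescaling only improves this bound. Solve a scalar Poisson equation on the cone in weight $\frac12$, which is not an indicial root by Obata's theorem. This makes $a$ coclosed for the cone metric, with $\|a\|_{-1/2,0}\lesssim1$. The $\sigma$-component of \eqref{eq:mono} now gives
\[
|\D(a,f)|\lesssim|W|^2+r^{-5}+r^{-3}|\nabla(a,f)|,
\]
where $\D$ is the untwisted Dirac operator of the cone. The right side is bounded in $|\cdot|_{-4}$. Since $\D$ has no indicial roots in $(-4,0)$, the theory of \cite{LM} gives $\|(a,f)\|_{-3,0}\lesssim1$ on $r\geqslant4$.

\emph{Step 4: sharp decay of $W$.} We now have
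\[
|\cL_m^\infty\Psi|\lesssim(|a|+|f|+|W|+r^{-4})|\Psi|+r^{-3}|\nabla\Psi| ,
\]
which is bounded in $|\cdot|_{-4}$. By \eqref{eq:strong}, $\Psi$ is $e^{-mr}$ times a bounded element of $\cK$, plus a term bounded in $\|\cdot\|_{-3,m}$. If $m>0$, this element lies in $\cK_+$. The remaining assertions follow from \eqref{eq:WPsi}.
\end{proof}

\begin{remark}\label{rem:conv}
Consider a sequence of $R$-abelian pairs, with $R$ fixed, that converges smoothly on compact sets up to gauge. Pass to a subsequence, and patch the local gauges to those of Proposition \ref{prop:end}. Then the elements $w$ converge. The other terms of \eqref{eq:end} converge locally and are bounded in weight $-3$. So they converge in weight $-\frac{11}4$.
\end{remark}

\section{Solutions of mass zero}\label{sec:zero}

An \emph{instanton}, on $X$ or on $C$, is a HYM connection $A$ together with a harmonic section $\phi$ with $|\phi|\leqslant1$, such that on the end
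\[
\phi=|\phi|\sigma=\sigma+O(r^{-2}),\qquad A=A_\infty+w+O(r^{-3}),\qquad w\in\cK .
\]
We call $w$ the \emph{critical term}. By Proposition \ref{prop:end} and elliptic regularity, every pair of mass zero is an instanton. So is any mass zero solution that satisfies \eqref{eq:end}. In this section we classify the instantons with $w\in\cK_+$.

We have $\langle\sigma,F_A\rangle\wedge e^{i\theta}\Omega=0$. Integrate this over $\{r=R\}$, let $R\to\infty$, and use \eqref{eq:chi} for all $\theta$. With $(\cdot,\cdot)$ the Hermitian product, we get
\begin{equation}\label{eq:flux}
\int_\Sigma(\chi w'',w')=
\begin{cases}\kappa&\text{on }X,\\ 0&\text{on }C.\end{cases}
\end{equation}

\subsection{Holomorphic sections}

We use the following consequence of \cite{LM}. Let $u$ be a section of fixed weight and polynomial growth on the end, with $\db_Au=O(r^{d-1})$. Then one of two things happens. Either $u=O(r^{d+\epsilon'})$ for all $\epsilon'>0$, or $u$ has a \emph{leading term}: a nonzero homogeneous holomorphic section on the cone, of degree greater than $d$, which approximates $u$ up to a lower power of $r$. To see this, expand $u$ as a solution of the asymptotically conical equation for $\db^*\db$. The top part of the expansion is holomorphic, because $\db_Au$ is of lower order. On the cone, a holomorphic section of fixed weight is a sum of monomials, which are homogeneous.

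\begin{proposition}\label{prop:sections}
An instanton has unique holomorphic sections $\hat\alpha_i,\hat\beta_j$ of $E$ with the same weights as $\alpha_i,\beta_j$ and with these as leading terms. They satisfy
\begin{equation}\label{eq:cross}
\big(\det(\hat\alpha_i,\hat\beta_j)\big)_{i,j}=\begin{pmatrix}x_1&x_2\\ y_2&y_1\end{pmatrix}.
\end{equation}
The functions $c=\det(\hat\alpha_1,\hat\alpha_2)$ and $c'=\det(\hat\beta_1,\hat\beta_2)$ are constant. On $X$, they satisfy $cc'=\tau$.
\end{proposition}

\begin{proof}
We construct $\hat\alpha_1$; the other three sections are obtained in the same way. Let $\cE$ be the sheaf on the $z$-plane of holomorphic sections of $E$ of weight $\frac12(e_1+e_2)$.

\emph{Step 1: $\cE$ is locally free of rank two.} Every fiber of $z$ contains a free $\T_\C$-orbit on which $x_1x_2\neq0$. Near this orbit, a section of the given weight is the same as a section along a transverse disc with coordinate $z$. We claim that it extends to a neighborhood of the whole fiber.

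Near an orbit fixed by the $l$-th circle, $E$ has an equivariant holomorphic frame with the weights \eqref{eq:weights}. If $l\geqslant3$, the sections of our weight are combinations of this frame with coefficients holomorphic in $z$. So they extend across the orbit from either side. If $l=1$ or $2$, and the frame is $\epsilon_\pm$, the sections on the side $x_l\neq0$ have the form
\[
f(z)\epsilon_++f'(z)x_l\epsilon_-
\]
with $f,f'$ holomorphic. These extend across the orbit to the side $y_l\neq0$. Starting from $x_1x_2\neq0$, such crossings reach the whole fiber, both on $X$ and on $C$. This proves the claim. It also shows that $\cE$ generates $E$ on the free orbits with $x_1x_2\neq0$.

\emph{Step 2: growth.} For large $|z|$, consider the holomorphic curve $x_l=y_l=\sqrt{z-z_l}$ in $P$. It has $\mu=0$ and the parameter $\zeta=\sqrt z$, with $|\zeta|\sim r^{3/2}$. It is asymptotic to a fiber of $C\to C/\C^*$, on which $A_\infty$ is flat. So along this curve, $A$ differs from a flat unitary connection by $O(|\zeta|^{-2})|d\zeta|$. This difference is bounded in the coordinate $1/\zeta$. On a finite cover of the punctured disc, $E$ therefore has a holomorphic frame that is bounded, with bounded inverse.

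It follows that $\cE$ extends to a vector bundle on $\mathbb P^1$, and that its sections which are meromorphic at infinity are those with polynomial growth along the curve. They form a free $\C[z]$-module of rank two, which generates $\cE$.

These sections have polynomial growth on the whole end. Indeed, flowing along the fields $JV$ in the direction opposite to $\mu$ fixes $z$ and decreases $|\mu|$ exponentially. It joins any point to the curve, or to a fixed compact set, in time $O(\log r)$. By equivariance, the norm of a section changes at most exponentially along the flow, because $\xi_V$ is bounded on the end. In particular, each nonzero section in the module has a leading term.

\emph{Step 3: degrees.} The possible leading terms are multiples of
\[
z^k\alpha_1\in L,\qquad z^{k'}\alpha_1\beta_1\beta_2\in L^{-1},\qquad k,k'\geqslant0,
\]
of degrees $\frac34+3k$ and $\frac94+3k'$. Choose a basis of the module with the least sum of degrees. It has one leading term of each kind, since otherwise we could lower a degree by subtraction.

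The determinant of this basis has weight $e_1+e_2$, so it is $x_1x_2\,q(z)$ for a polynomial $q$. Comparing leading terms shows that $\deg q=k+k'$. By Step 1, $q$ has no zeros. Hence $k=k'=0$, which gives $\hat\alpha_1$. It is unique, because there is no leading term of degree less than $\frac34$.

\emph{Step 4: determinants.} The function $\det(\hat\alpha_1,\hat\beta_1)$ has weight $e_1$ and leading term $x_1$, so it equals $x_1$. The rest of \eqref{eq:cross} is similar. The functions $c,c'$ are invariant and $O(r^{3/2})$. Since $z$ has degree $3$, they are constant. On $X$, the Pl\"ucker relation gives $cc'=x_1y_1-x_2y_2=\tau$.
\end{proof}

\begin{lemma}\label{lem:compare}\leavevmode
\begin{enumerate}
\item[(a)] If the critical term of an instanton vanishes, then $c=c'=0$.
\item[(b)] Let two instantons on $X$ have critical terms $w''+w'$ and $\zeta w''+\bar\zeta^{-1}w'$, and constants $c$ and $\tilde c$. Then $\tilde c=\zeta^{\pm1}c$, with a sign that depends only on the choice of $\sigma$.
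\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $\db_A\alpha_i=O(r^{-9/4})$. The difference $\hat\alpha_i-\alpha_i$ can have no leading term, so it is $O(r^{-1})$. Hence $c=O(r^{-1/4})$, and $c=0$. The same argument applies to $c'$.

In (b), the off-diagonal entries of $\db_A$ are $w''$ and $-\overline{w'}$, up to normalization and $O(r^{-3})$. So a constant automorphism of $L\oplus L^{-1}$, which is the identity on $L$ and $\zeta^{\pm1}$ on $L^{-1}$, intertwines the two $\db$-operators up to $O(r^{-3})$. As in (a), it carries the $\hat\alpha_i$ of the first instanton to those of the second, up to $O(r^{-1})$. Now take determinants.
\end{proof}

\subsection{A Liouville theorem on the cone}

\begin{proposition}\label{prop:liouville}
Let $(A,\phi)$ be an instanton on $C$ with $w\in\cK_+$. Suppose that $\int_{r\leqslant\rho}|F_A|^2\lesssim\rho^2$ for all $\rho>0$. Then $(A,\phi)$ is isomorphic to $(A_\infty,\sigma)$.
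\end{proposition}

\begin{proof}
We have $w'=\chi w''$, so \eqref{eq:flux} gives $w=0$. By Lemma \ref{lem:compare}, $c=c'=0$. Together with \eqref{eq:cross}, this shows that
\[
\hat\alpha_i=\alpha_i\,h,\qquad\hat\beta_j=\beta_j\,h'
\]
for invariant holomorphic maps $h:L\to E$ and $h':L^{-1}\to E$ with $\det(h,h')=1$. All the bundles are HYM, so $f=\log|h|$ is subharmonic. It tends to $0$ at infinity.

We bound $f$ near the apex. By \eqref{eq:xi}, the energy bound and the Poincar\'e inequality, the mean of $|\xi_V|$ on $\{r\sim\rho\}$ is $O(|\log\rho|)$. Let $f^*(\rho)=\sup_{r\geqslant\rho}f$. At a point with $r=\rho$, the value of $f$ is at most its average over a ball of radius comparable to $\rho$, against a probability measure of density $O(\rho^{-6})$. For a suitable $V$, the flow of $JV$ carries this ball into $\{r\geqslant2\rho\}$ in bounded time. Equivariance gives $|JV\cdot f|\lesssim1+|\xi_V|$. Therefore
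\[
f^*(\rho)\leqslant f^*(2\rho)+C(1+|\log\rho|),
\]
and $f^*(\rho)\lesssim|\log\rho|^2$ for small $\rho$.

Comparing $f$ with small multiples of the harmonic function $r^{-4}$ gives $f\leqslant0$. So $|h|\leqslant1$, and likewise $|h'|\leqslant1$. Since $\det(h,h')=1$, the holomorphic isomorphism $(h,h')$ is unitary. Finally, $\phi-\sigma$ is harmonic, bounded and tends to zero at infinity. The same comparison shows that it vanishes.
\end{proof}

\subsection{The instanton on the smoothing}

\begin{proposition}\label{prop:instanton}
Up to isomorphism, $X$ has exactly one instanton $(A_0,\phi_0)$ whose critical term $w_0$ lies in $\cK_+$. It is irreducible, and $w_0''$ and $w_0'$ are nonzero. The invariant solutions of $\D_{A_0}u=0$ that are $O(r^{-5/2})$ are spanned over $\R$ by $\nabla\phi_0$ and $J\nabla\phi_0$.
\end{proposition}

\begin{proof}
\emph{Existence for each $c\in\C^*$.} Let $E$ be the trivial holomorphic bundle on $Y$ with a frame $\hat\alpha_1,\hat\alpha_2$ of the required weights and of determinant $c$. Define $\hat\beta_j$ by \eqref{eq:cross}. The four sections present $E$ as a quotient of $\C^4$, with Pl\"ucker coordinates
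\[
[c:x_1:x_2:y_2:y_1:\tau/c].
\]
On the cone, $\alpha_i$ and $\beta_j$ present $L\oplus L^{-1}$ as the quotient with coordinates $[0:x_1:x_2:y_2:y_1:0]$. The two maps to the Grassmannian differ by $O(r^{-3/2})$.

Take the quotient metric on $E$, normalize its determinant, and correct it on the end by the conformal factor of Lemma \ref{lem:model}. Its Chern connection is $A_\infty+O(r^{-5/2})$, so $\Lambda F=O(r^{-7/2})$.

Now follow the usual argument for HYM metrics on such manifolds; see \cite{Ba,NR}. Solve Donaldson's Dirichlet problem \cite{Do} on $\{r\leqslant R\}$. The solutions are invariant by uniqueness. Their distance from the initial metric is at most a multiple of the Green potential of $|\Lambda F|$, which is $O(r^{-3/2})$. By the interior estimates of \cite{BS}, we can let $R\to\infty$. We obtain a HYM connection with $A-A_\infty=O(r^{-5/2})$. The same barrier gives a harmonic section $\phi=\sigma+O(r^{-3/2})$. This is a pair of mass zero, hence an instanton. Its constant is $c$, up to a phase that depends on the gauge at infinity.

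\emph{Uniqueness for given $|c|$.} Rotating the identification at infinity changes the phase of $c$ arbitrarily. Suppose that two instantons have the same $c$. Matching their frames $\hat\alpha_i$ gives a holomorphic isomorphism $h$ with $\det h=1$. By \eqref{eq:cross}, it also matches the $\hat\beta_j$. So $h$ tends to the identity at infinity. The function $\operatorname{tr}h^*h\geqslant2$ is subharmonic and tends to $2$. Hence $h$ is unitary. It matches the sections $\phi$ by the maximum principle.

\emph{The condition $w\in\cK_+$.} By \eqref{eq:flux} and Lemma \ref{lem:spectrum}, every instanton on $X$ has $w''\neq0$ and
\[
w'=\kappa\,\|w''\|^{-2}\chi w''.
\]
So any two instantons are related as in Lemma \ref{lem:compare}(b), and $\|w''\|$ is a fixed multiple of $|c|^{\pm1}$. Exactly one value of $|c|$ gives $w'=\chi w''$. The instanton is irreducible. Indeed, a parallel section of $\g$ would be asymptotic to a multiple of $\sigma$, hence a multiple of $\phi_0$, and this would force $w_0=0$.

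\emph{The kernel.} Let $\D_{A_0}u=0$ with $u=O(r^{-5/2})$. The scalar components of $u$ are harmonic and decay, so they vanish. Then $\vartheta=u^{0,1}$ satisfies $\db\vartheta=0=\db^*\vartheta$. Since $X$ is Stein, $\vartheta=\db f$ for an invariant section $f$ of $\g_\C=\operatorname{Sym}^2E$.

We can take $f$ of polynomial growth, by the argument of Step 2 in Proposition \ref{prop:sections}. Namely, along the curve used there, $\vartheta$ has a bounded primitive near $z=\infty$. The sheaf of invariant holomorphic sections of $\g_\C$ is algebraic. So subtracting a global holomorphic section makes $f$ polynomially bounded on that curve. The flow then bounds $f$ on the whole end.

The possible leading terms of $f$ of positive degree are combinations of
\[
z^k\alpha_1\alpha_2,\qquad z^k\beta_1\beta_2,\qquad z^{k+1}\sigma,\qquad k\geqslant0 .
\]
Up to constants, these are the leading terms of the holomorphic sections
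\[
z^k\hat\alpha_1\hat\alpha_2,\qquad z^k\hat\beta_1\hat\beta_2,\qquad z^ky_1\hat\alpha_1\hat\beta_1
\]
of $\operatorname{Sym}^2E$. After finitely many subtractions, $f$ tends to a complex multiple of $\sigma$. Since $f$ is harmonic, it is the same multiple of $\phi_0$. Hence $\vartheta\in\C\,\db\phi_0$, which is the last assertion.
\end{proof}

\section{Compactness}\label{sec:compact}

This section proves Main Theorem \ref{MT1}. We first rule out bubbling, and then escape to infinity.

\subsection{A local curvature bound}

\begin{proposition}\label{prop:curv}
Let $(A,\Phi)\in\cM$ be $R$-abelian and have mass at most $M$, with $R\geqslant R_0$. For every $\Lambda>1$,
\[
|F_A|\leqslant C(M,\Lambda)\,R^{-2}\qquad\text{on }\{R/\Lambda\leqslant r\leqslant\Lambda R\}.
\]
\end{proposition}

\begin{proof}
Suppose not. The usual point selection, in a slightly larger region, gives monopoles and points $p_k$ with the following properties. With $\rho_k=|F_{A_k}(p_k)|^{-1/2}$, we have $\rho_k/R_k\to0$, and $|F_{A_k}|\leqslant4\rho_k^{-2}$ on $B_{k\rho_k}(p_k)$. We rescale at $p_k$ by $\rho_k^{-1}$.

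\emph{Step 1: the limit is HYM and not flat.} Fix $j$, and let $e_k=\rho_k^{-2}\int_{B_{j\rho_k}(p_k)}|\nabla\Phi_k|^2$. Since $\Phi_k$ is harmonic and bounded by $M$, Caccioppoli's inequality gives $e_k\lesssim\rho_k^2$. The orbit of $p_k$ has diameter comparable to $r(p_k)$. So invariance and \eqref{eq:energy} also give $e_k\lesssim(\rho_k\,r(p_k))^{-1}$. Along a subsequence, either $\rho_k\to0$ or $\rho_k\,r(p_k)\to\infty$. In both cases $e_k\to0$.

The rescaled curvatures are bounded, and their components outside $\mathfrak{su}(3)$ are determined by $\nabla\Phi_k$. These components therefore tend to zero in every $L^q_{\mathrm{loc}}$. The HYM equation with the Coulomb condition has injective symbol. By Uhlenbeck's theorem \cite{Uh} and elliptic estimates, a subsequence converges strongly in $W^{1,q}_{\mathrm{loc}}$ to a HYM connection on $\C^3$.

By \eqref{eq:YMH}, the connection $A_k+\Phi_k\,dt$ on $\R\times X$ is Yang--Mills. So its curvature satisfies a mean value inequality that does not involve $|\Phi_k|$. Hence the limit is not flat. By \eqref{eq:growth}, it has energy $O(\rho^2)$ on balls of radius $\rho$.

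\emph{Step 2: reduction to $\C^2$.} Choose unit elements $V_k\in\operatorname{Lie}T^2$ with $|V_k(p_k)|\gtrsim r(p_k)$. Differentiating \eqref{eq:xi} and using \eqref{eq:YMH} shows that
\[
\nabla^*\nabla\xi_V-[\Phi,[\Phi,\xi_V]]
\]
is a contraction of $\nabla V$ with $F_A$. By Kato's inequality, $d^*d|\xi_V|\lesssim|F_A|$.

On $r\geqslant R_k$, the section $\xi_V$ is bounded, by Step 1 in the proof of Proposition \ref{prop:end}. By \eqref{eq:xi}, \eqref{eq:growth} and the Poincar\'e inequality, its $L^2$ mean is bounded on our region. Also $\int_{B_\rho}|F_A|\lesssim\rho^4$, by \eqref{eq:growth}. Green's formula now gives
\[
|\xi_{V_k}|\lesssim\log(R_k/\rho_k)\qquad\text{on }B_{k\rho_k/2}(p_k).
\]
After rescaling, $V_k/|V_k(p_k)|$ converges to a constant unit vector $V_\infty$. The corresponding section $\rho_k\xi_{V_k}/|V_k(p_k)|$ tends to zero. So the limit satisfies $\iota_{V_\infty}F=0$. Since $F$ has type $(1,1)$, also $\iota_{JV_\infty}F=0$. The limit is therefore pulled back from an anti-self-dual connection on $\C^2$, which has finite energy and is not flat.

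\emph{Step 3: the second circle.} Suppose first that the rescaled distance from $p_k$ to the fixed curves tends to infinity. Then the torus orbits converge to parallel $2$-planes. These are isotropic, because $\omega$ has an invariant primitive. So $|F|$ is invariant under a translation of $\C^2$, which contradicts finite energy.

Otherwise, the circle that fixes a nearby curve converges to the action $(\zeta,\zeta^{-1})$ on $\C^2$, and the limit is invariant under it. By \eqref{eq:weights}, the weights at the origin are $\pm k_0$, with $k_0\in\{0,\frac12\}$. The connection extends equivariantly to $S^4$, by the removable singularity theorem. Let $\pm k_\infty$ be the weights at infinity. The localization formula gives
\[
c_2=k_0^2-k_\infty^2\leqslant\tfrac14 .
\]
(The sign can be checked on the basic instanton, which has $k_0=1$ and $k_\infty=0$.) But $c_2$ is a positive integer. This is a contradiction.
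\end{proof}

\subsection{No escape to infinity}

\begin{proposition}\label{prop:noescape}
There is $R(M)$ such that every monopole in $\cM$ of mass at most $M$ is $R(M)$-abelian.
\end{proposition}

\begin{proof}
For a sequence of such monopoles, let $R_k\geqslant R_0$ be the least power of $2$ for which the $k$-th one is $R_k$-abelian. Suppose that $R_k\to\infty$, and rescale by $R_k^{-1}$.

By Proposition \ref{prop:curv}, the curvatures are bounded on compact subsets of $C$. The rescaled integral of $|\nabla\Phi_k|^2$ is $\kappa m_kR_k^{-2}$, which tends to zero. As in Step 1 above, a subsequence converges in $W^{1,q}_{\mathrm{loc}}$ to a HYM connection $A$ on $C$. We use here the equivariant form of Uhlenbeck's theorem, in which the lifts of the action converge as well. The sections $\phi_k$ are harmonic and bounded by $1$, so they converge in $C^1_{\mathrm{loc}}$ to a harmonic section $\phi$.

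The bounds \eqref{eq:end} pass to the limit. If $m_kR_k\to0$, they show that $(A,\phi)$ is an instanton with critical term in $\cK_+$. If $m_kR_k$ is bounded below, the term $e^{-mr}w$ is itself bounded in weight $-3$. Then $(A,\phi)$ is an instanton with critical term zero. By \eqref{eq:growth}, Proposition \ref{prop:liouville} applies in both cases. So $(A,\phi)\cong(A_\infty,\sigma)$.

It follows that the $k$-th monopole is $(R_k/2)$-abelian for large $k$. This contradicts the choice of $R_k$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Every monopole of mass at most $M$ is $R$-abelian for all $R\geqslant R(M)$. So Proposition \ref{prop:curv} gives the curvature bound.

Take a sequence with $m_k\to m\in[0,M]$. By Uhlenbeck's theorem and elliptic regularity, a subsequence of $(A_k,\phi_k)$ converges smoothly on compact sets. The limit satisfies \eqref{eq:end}. If $m>0$, it is therefore a monopole in $\cM_m$.
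\end{proof}

If $m=0$ in this argument, the limit is an instanton with critical term in $\cK_+$. By Proposition \ref{prop:instanton},
\begin{equation}\label{eq:tozero}
(A_k,\phi_k)\to(A_0,\phi_0)\quad\text{for every sequence in $\cM$ with }m_k\to0 .
\end{equation}

\section{Moduli theory}\label{sec:moduli}

We now describe $\cM$ locally, determine it for small mass, and continue it to all masses. Fix a cutoff function $\eta$ that is supported on the end and equals $1$ near infinity.

\subsection{Local structure}\label{sec:local}

Call $b=(A,\Phi)$ a \emph{background} if $\Phi'=0$ and, on the end,
\[
\Phi=|\Phi|\sigma,\qquad b-(A_\infty,m\sigma)\in\cX_m+e^{-mr}\cK_+ .
\]
By Proposition \ref{prop:end}, each point of $\cM$ is represented by a background. ``Uniformly'' will refer to families of backgrounds for which both summands are bounded, the fields are bounded on compact sets, and $S_0(b)$ is bounded in $\cY$.

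\begin{lemma}\label{lem:fredholm}
Let $b$ be a background with $m>0$.
\begin{enumerate}
\item[(a)] The operator $\cL_b:\cX_m\to\cY$ is Fredholm of index zero.
\item[(b)] Let $u\in\cX_m$ and $w\in\cK$ be small, and put $b'=b+\eta e^{-mr}w+u$. There is a unique small $\xi$, in the norm $|\xi|_{-7/4}+\|d_b\xi\|_{-11/4,m}$, such that $d_b^*(e^\xi b'-b)=0$. Moreover
\[
\|e^\xi b'-b'\|_{-11/4,m}\lesssim|w|+\|u\|_{-11/4,m}.
\]
The smallness and the constants are uniform as $m\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $m>0$ we have $\eta e^{-mr}\cK\subseteq\cX_m$. Lemma \ref{lem:estimate} and interior estimates then show that $\cL_b$ has closed range and finite dimensional kernel. The cokernel consists of the solutions of $\cL_b^*u=0$ in the dual weight $-\frac94$. For such $u$, \eqref{eq:I} gives $\cL_b(Iu)=0$. By \eqref{eq:local} and Lemma \ref{lem:estimate}, $Iu\in\cX_m$. So $I$ identifies the cokernel with the kernel.

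(b) The equation $d_b^*d_b\xi=f$ can be solved by exhaustion. By Kato's inequality, $|\xi|$ is at most the scalar Green potential of $|f|$. Hence $|\xi|_{-7/4}\lesssim|f|_{-15/4}$. The first component of $\cL_b(d_b\xi)$ is a bracket of $S_0(b)$ with $\xi$, and the second is $-f$. So Caccioppoli's inequality and \eqref{eq:local} give $\|d_b\xi\|_{-11/4,m}\lesssim|f|_{-15/4}$. Thus $d_b^*d_b$ has a uniformly bounded inverse.

The map $(\xi,w,u)\mapsto e^\xi b'-b'$ is smooth with values in $\cX_m$, with uniform bounds. For the term $m|u^\perp|$ of the norm, this holds because the transverse part of a bracket always has a transverse factor, and $me^{-mr}\leqslant1/r$. Finally, elements of $\cK$ are coclosed on the cone and have no radial component. So $d_b^*(\eta e^{-mr}w)$ is uniformly bounded in $\cY$. The implicit function theorem completes the proof.
\end{proof}

Let $b\in\cM_m$. There is one more infinitesimal gauge transformation, namely $\Phi$ itself. It generates the nonzero element $d_b\Phi=(\nabla\Phi,0)$ of $\ker\cL_b$. Choose a closed hyperplane $\cX'\subseteq\cX_m$ that does not contain it. For $u\in\cX'$, and $(m',\theta)$ near $(m,0)$, consider
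\begin{equation}\label{eq:chart}
(m',\theta,u)\ \longmapsto\ \Big(S_\theta\big(b+(0,(m'-m)\eta\sigma)+u\big),\ d_b^*u\Big)\in\cY .
\end{equation}
This is a real analytic Fredholm map of index $2-1=1$. Its zeros are smooth, by elliptic regularity. By Lemma \ref{lem:energy}, they have $\theta=0$ and $\Phi'=0$, so they are points of $\cM$.

Conversely, a sequence converging to $b$ in $\cM$ converges in the norms of \eqref{eq:chart}, by Proposition \ref{prop:noescape} and Remark \ref{rem:conv}. By Lemma \ref{lem:fredholm}(b), applied after the gauge transformations $e^{t\Phi}$, it can be moved into this slice. Distinct small zeros are not isomorphic, by the usual argument for slices, since the only automorphisms of $b$ are $\pm1$.

The Lyapunov--Schmidt reduction therefore shows that $\cM$ is locally the zero set of a real analytic map
\begin{equation}\label{eq:kuranishi}
\R^{d+1}\to\R^d .
\end{equation}
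We call $b$ \emph{regular} if the derivative of \eqref{eq:chart} is surjective. We call it \emph{nondegenerate} if the derivative in $(\theta,u)$ alone is invertible. Near a nondegenerate point, $\cM$ is an arc parametrized by the mass.

\subsection{Small mass}

On the end, write $A_0=A_\infty+a_0\sigma+w_0+W_1$, where $a_0$ and $W_1\in\Omega^1(\g^\perp)$ are bounded in weight $-3$ as in \eqref{eq:end}. For $(\rho,\theta)$ near $(1,0)$, put
\[
w_{\rho,\theta}=\rho\,(w_0''+e^{i\theta}w_0').
\]
This element is fixed by $\chi_\theta$. So $e^{-mr}w_{\rho,\theta}$ solves the model equation with phase $\theta$ exactly. Define the approximate solutions
\[
b_{m,\rho,\theta}=\Big(A_0+\eta\big(e^{-mr}(w_{\rho,\theta}+W_1)-w_0-W_1\big),\ m\eta\sigma\Big),\qquad b_m=b_{m,1,0}.
\]

\begin{lemma}\label{lem:error}
As $m\to0$, $S_\theta(b_{m,\rho,\theta})$ converges in $\cY$ to $S_\theta(b_{0,\rho,\theta})$. The convergence is uniform in $(\rho,\theta)$, and holds also for the derivatives in $(\rho,\theta)$. In particular $S_0(b_m)\to0$.
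\end{lemma}

\begin{proof}
We have $S_\theta(A_0,0)=0$ for all $\theta$. Expand about $A_0$, and replace $\D_{A_0}$ by the model operator. The terms containing only $w_{\rho,\theta}$ or $w_0$ cancel. Where $\eta=1$, what remains consists of three parts:
\[
(e^{-mr}-1)\D_{A_\infty}W_1,\qquad\text{a term bounded by }me^{-mr}|W_1|,
\]
and a term that is uniformly $O(r^{-5})$ and converges pointwise.

The first and third parts converge in $\cY$ by dominated convergence. The norm of the second is at most $C\sup_rme^{-mr}r^{3/4}$, which is $O(m^{1/4})$. On compact sets the convergence is smooth. Only the third part depends on $\rho$, and derivatives in $\theta$ give terms of the same three kinds.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
Let $\cX_m^0\subseteq\cX_m$ consist of the sections whose $\cK_+$-component vanishes at $r=2/m$. It has real codimension two. Define
\[
\mathcal F_m(\rho,\theta,u)=\Big(S_\theta(b_{m,\rho,\theta}+u),\ d_{b_m}^*(b_{m,\rho,\theta}-b_m+u)\Big),\qquad u\in\cX_m^0 .
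\]
This is a map to $\cY$. Near $(1,0,0)$ its second derivatives are bounded independently of $m$, and $\mathcal F_m(1,0,0)\to0$. Its derivative $T_m$ at that point has index zero, by Lemma \ref{lem:fredholm}(a).

\emph{Step 1: $T_m^{-1}$ is uniformly bounded.} Otherwise there are $m_k\to0$ and unit vectors $(\dot\rho_k,\dot\theta_k,u_k)$ whose images tend to zero. Pass to a subsequence so that $(\dot\rho_k,\dot\theta_k)\to(\dot\rho,\dot\theta)$, and so that $u_k$ converges weakly on compact sets to some $u$. Then $u\in\cX_0$. By Lemma \ref{lem:error}, the contribution of $(\dot\rho_k,\dot\theta_k)$ converges in $\cY$ to $\D_{A_0}(\eta\dot w)$, where
\[
\dot w=\dot\rho\,w_0''+(\dot\rho+i\dot\theta)\,w_0' .
\]
Therefore $\D_{A_0}(u+\eta\dot w)=0$.

By Proposition \ref{prop:instanton}, $u+\eta\dot w$ is a real combination of $\nabla\phi_0$ and $J\nabla\phi_0$. Up to sign, their terms of degree $-\frac52$ are
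\[
iw_0''+iw_0'\qquad\text{and}\qquad w_0''-w_0' .
\]
The section $u$ has no such term. Since $w_0''$ and $w_0'$ are nonzero, comparing coefficients gives $\dot\rho=\dot\theta=0$ and $u=0$.

Now apply \eqref{eq:strong} to $u_k$ times a cutoff function supported far out on the end. We have $w=0$ there, because $u_k\in\cX_{m_k}^0$. The difference between $\cL_{b_{m_k}}$ and the model operator can be absorbed. With interior estimates, we get
\[
\|u_k\|_{-11/4,m_k}\lesssim|\cL_{b_{m_k}}u_k|_{-15/4}+\|u_k\|_{L^2(r\leqslant R_1)}
\]
for a fixed $R_1$. The right side tends to zero, which is a contradiction.

\emph{Step 2: existence.} By the inverse function theorem, there is a ball about $(1,0,0)$, of radius independent of $m$, in which $\mathcal F_m$ has exactly one zero for small $m$. By Lemma \ref{lem:energy}, this zero has $\theta=0$ and defines a point of $\cM_m$.

The derivative of $\mathcal F_m$ is invertible there. So the derivative of $S_\theta$, with respect to $\theta$ and to variations in $\cX_m$, is surjective. Since $d_b^*d_b$ is invertible, the monopole is nondegenerate.

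\emph{Step 3: uniqueness.} Take any sequence in $\cM$ with $m_k\to0$. By \eqref{eq:tozero}, Proposition \ref{prop:noescape} and Remark \ref{rem:conv}, in suitable gauges it has the form
\[
b_{m_k}+\eta e^{-m_kr}w_k+u_k,\qquad w_k\in\cK_+,\quad w_k\to0,\quad\|u_k\|_{-11/4,m_k}\to0 .
\]
Apply the gauge transformation $e^{t\eta\sigma}$, for small $t$, and then Lemma \ref{lem:fredholm}(b). Next, move the $\cK_+$-component at $r=2/m_k$ of the remainder into the second term. This keeps all the norms small. Indeed, the new contribution to $w_k$ is at most $Cm_k^{1/4}$ times the norm of the remainder, and $\|\eta e^{-mr}w\|_{-11/4,m}\lesssim m^{-1/4}|w|$.

The total coefficient of $\eta e^{-m_kr}$ is now $e^{\pm it}w_0+o(1)$. It depends continuously on $t$ and lies in the complex line $\cK_+$. By the intermediate value theorem, for some $t_k\to0$ it equals $\rho_kw_0$, with $\rho_k$ real and $\rho_k\to1$. We have then exhibited the $k$-th monopole as a zero of $\mathcal F_{m_k}$ in the ball of Step 2. This proves uniqueness for small mass. The convergence as $m\to0$ is \eqref{eq:tozero}.
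\end{proof}

\subsection{Continuation in the mass}

\begin{proof}[Proof of Main Theorem \ref{MT3}(a) and (b)]
Let $\Gamma\subseteq\cM$ be the closure of the set of regular points. We claim that $\Gamma$ is a locally finite graph in which every vertex has even degree.

To see this, complexify the local model \eqref{eq:kuranishi}. An irreducible component of its zero set on which the derivative is somewhere surjective is a complex curve. On that curve, the derivative is surjective outside a discrete set. The real points of an irreducible germ of a complex curve form either a single point or an arc through that point; see \cite[Chapter 7]{BT}. So near each of its points, $\Gamma$ consists of an even number of half-arcs. This proves the claim.

By Main Theorem \ref{MT1}, the mass is proper on $\Gamma$. By Main Theorem \ref{MT2}, the part of $\Gamma$ with mass less than $m_0$ is a single arc, parametrized by the mass.

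Cut this arc at mass $m_0/2$, and consider the component of $\Gamma\cap\{m\geqslant m_0/2\}$ that contains the new endpoint. If the mass were bounded on this component, it would be a finite graph with exactly one vertex of odd degree. That is impossible. So the component is noncompact, and it contains a path that leaves every compact set. The mass tends to infinity along this path. This proves (b), and shows that $\cM_m\neq\emptyset$ for every $m>0$.

Finally, let $m\geqslant m_0$, and suppose that all points of $\cM_m$ are nondegenerate. The part of $\Gamma$ with mass in $[m_0/2,m]$ is a finite graph. Its vertices of odd degree are the points of $\cM_m$ and the single point of mass $m_0/2$. There is an even number of such vertices, so $\cM_m$ has an odd number of points.
\end{proof}

\subsection{The large mass limit}

We use the following theorem of Li \cite{Li1}, in the form given in \cite[Theorem A]{FO}, which includes the group $\mathrm{SO}(3)$. Take a sequence of irreducible monopoles on a fixed bundle over an AC Calabi--Yau $3$-fold. Suppose that they have finite intermediate energy, quadratic curvature decay, a fixed monopole class, and masses tending to infinity. Then, along a subsequence,
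\[
m^{-1}|\nabla\Phi|^2\vol\rightharpoonup4\pi\|T\|
\]
for a compactly supported special Lagrangian integral cycle $T$. Its class is Poincar\'e dual to the image of the monopole class in $H^3_c(X;\R)$.

\begin{proof}[Proof of Main Theorem \ref{MT3}(c)]
The Stein manifold $X$ has the homotopy type of a $3$-complex. So an $\mathrm{SO}(3)$-bundle on $X$ is determined by $w_2$, and $w_2$ is determined by its restriction to the end. All monopoles in $\cM$ thus live on the same bundle. Their monopole class is $\pm\frac12c_1(L^2)$, and the theorem above applies. The limit $T$ is invariant, because $\|T\|$ is. By \eqref{eq:period}, and since $T$ is calibrated by $\Re\Omega$,
\begin{equation}\label{eq:pairing}
T(h'(z)\Omega)=4\pi^2\big(h(z_2)-h(z_1)\big)\qquad\text{for all polynomials }h .
\end{equation}
Any cycle homologous to $Q$ also satisfies \eqref{eq:pairing}. It therefore suffices to show that a compact invariant special Lagrangian cycle $T$ satisfying \eqref{eq:pairing} equals $Q$.

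Away from the fixed curves, $T$ is the preimage of an integral $1$-cycle in $(\R^2\times\C)\setminus\bigcup_l\ell_l$, in the coordinates given by the moment map and $z$. The tangent planes of $T$ contain the directions of the orbits. Since $\omega$ and $\Im\Omega$ vanish on them, the moment map and $\Im z$ are constant along this $1$-cycle. So it is a sum of segments in the direction of increasing $\Re z$, with positive multiplicities.

By compactness, each segment has its endpoints on two different lines $\ell_l$. The projections of these lines to $\R^2$ meet only at the origin. So the moment map vanishes on every segment. By \eqref{eq:pairing}, the boundary of the sum of the segments in the $z$-plane is $[z_2]-[z_1]$. All the segments point in the same direction, so their sum is $[z_1,z_2]$ with multiplicity one. Thus $T=Q$. Since every subsequential limit is the same, the whole sequence converges.
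\end{proof}

\end{document}
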